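\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\db}{\bar\partial}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Nonlocal mKdV equation with arbitrary winding]{Long-time asymptotics
with arbitrary winding and unbounded global solutions for the nonlocal mKdV
equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlocal modified Korteweg-de Vries equation
\[q_t(x,t)+q_{xxx}(x,t)-6q(x,t)q(-x,-t)q_x(x,t)=0\]
with real Schwartz data and no discrete spectrum. The known asymptotic formula
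in the similarity sector requires a winding condition $|\im\nu|<\frac12$, under
which the solution decays. We prove the formula for arbitrary winding, away from
the exceptional rays on which its coefficients are singular, and we compute the
next term. We then construct, for every $\mu\ge0$, a smooth global solution,
Schwartz in $x$, with $\|q(\cdot,t)\|_{L^\infty}\asymp t^{\mu-1/2}$. Hence
solitonless solutions can grow at any polynomial rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nonlocal integrable equations have been studied intensively since Ablowitz and
Musslimani found a PT-symmetric reduction of the AKNS system \cite{AM1}. The
reverse space-time reduction \cite{AM2} gives the nonlocal mKdV equation, whose
inverse scattering transform was developed in \cite{JZ}. We consider the Cauchy
problem
\begin{equation}\label{eq}
q_t+q_{xxx}-6qrq_x=0,\qquad r(x,t)=q(-x,-t),\qquad q(x,0)=q_0(x),
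\end{equation}
where $q_0$ is a real Schwartz function.

The steepest-descent method of Deift and Zhou \cite{DZ} for Riemann-Hilbert (RH)
problems was adapted to the nonlocal NLS equation by Rybalko and Shepelsky
\cite{RS}, and to \eqref{eq} by He, Fan and Xu \cite{HFX}. For $x<0<t$ put
\[
k_0=\sqrt{-\frac{x}{12t}},\qquad \tau=12k_0^3t,\qquad
\nu(k)=-\frac1{2\pi}\log\bigl(1-r_1(k)r_2(k)\bigr),
\]
where $r_1,r_2$ are the reflection coefficients and the logarithm is continued
from $k=-\infty$. In \cite{HFX} it is assumed that there is no discrete spectrum
and that
\begin{equation}\label{wind}
|\im\nu(k_0)|<\tfrac12 .
\end{equation}
For bounded $k_0$ and $\tau\to\infty$, the result is a leading term of size
$k_0\tau^{\im\nu-1/2}$ with the error
\begin{equation}\label{old}
O\bigl(k_0\tau^{-\frac{1+\alpha}2+|\im\nu|+\im\nu}\bigr),\qquad \alpha<1 .
\end{equation}

Later papers treat the nonlocal mKdV equation with nonzero or step-like
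backgrounds \cite{ZF,XF,Ry}, and the nonlocal NLS equation with weighted Sobolev
data \cite{LYF}. Large winding occurs for step-like data in \cite{RS2}. There it
is compensated by the discrete spectrum, so that the index of the local model
again satisfies \eqref{wind}. We know of no result for \eqref{eq} beyond
\eqref{wind}.

Global existence for \eqref{eq} was proved by Liu and Fan \cite{LF} for data that
are small in $L^1$; see \cite{ZhF,Ta} for the nonlocal NLS equation, which also
has solitons that blow up in finite time \cite{Ge}. For small solutions of cubic
Schr\"odinger systems, polynomially slowed decay was found in \cite{KMSU} and
polynomial growth of the $L^2$ norm in \cite{Sm}.

The present paper goes beyond these results in three respects.

(i) Condition \eqref{wind} is removed. Theorem \ref{asym} allows any value of
$\im\nu$. It excludes only the rays on which $i\nu(k_0)$ is a nonzero integer,
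where a coefficient of the formula is infinite.

(ii) The error \eqref{old} is replaced by an explicit term of size
$k_0\tau^{\im\nu-3/2}\log^2\tau$ and a remainder
$O(k_0\tau^{\im\nu-3/2}\log\tau)$. This improves \cite{HFX} also when
\eqref{wind} holds.

(iii) Arbitrarily large winding is realized by global solutions. For any
$\mu_\pm\ge0$, Theorem \ref{growth} gives a solution that is smooth on $\R^2$,
Schwartz in $x$, and satisfies
\[
\|q(\cdot,t)\|_{L^p}\asymp|t|^{\mu_\pm-\frac12+\frac1p},
\qquad t\to\pm\infty,\quad 1\le p\le\infty .
\]

The reason for (i) is that the two stationary points produce the same power
$\tau^{\im\nu}$, so one constant conjugation balances both. Part (iii) requires
solvability of the RH problem at every $(x,t)$, although its jump is neither
small nor positive. We achieve this by letting $\im\nu$ vary logarithmically
slowly, on a short interval where $\re\nu$ is a large constant.

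Several tools are borrowed. The $\db$ method is due to McLaughlin and Miller
\cite{MM}; see also \cite{DM}. Local parametrices whose index depends on the
spectral parameter are used in \cite{KKMST,Ko}. The Airy analysis in the appendix
follows the scheme of \cite{DKMVZ}. Higher-order terms with logarithms were
obtained for local equations in \cite{DZ2}.

Section \ref{s2} puts the RH problem in a symmetric form. Section \ref{s3} reduces
it to a model problem with a rational jump, and Section \ref{s4} derives the
asymptotics. Section \ref{s5} constructs the global solutions. The appendix
contains two local models.

\section{Scattering data and the Riemann-Hilbert problem}\label{s2}

We recall some facts from \cite[Section 2]{HFX}; see also \cite{BC}. The spectral
problem $\Phi_x+ik\sigma_3\Phi=U\Phi$, with $U=\mat0qr0$, has the scattering matrix
$\mat{a_1}bb{a_2}$. The function $b$ is Schwartz, $b(-k)=\overline{b(k)}$, and
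$a_1a_2=1+b^2$. The functions $a_1$ and $a_2$ are analytic in $\C_+$ and $\C_-$
respectively and tend to $1$ at infinity. The reflection coefficients are
$r_j=b/a_j$. As in \cite{HFX} we assume:
\begin{itemize}
\item[(A)] $a_1$ has no zeros in $\overline{\C_+}$, and $a_2$ has none in
$\overline{\C_-}$.
\end{itemize}
Then $\nu$ is Schwartz, $\nu(-k)=\overline{\nu(k)}$, and
\begin{equation}\label{aj}
1+b^2=e^{2\pi\nu},\qquad
\log a_1=-i\int_\R\frac{\nu(y)\,dy}{y-k},\qquad
\log a_2=i\int_\R\frac{\nu(y)\,dy}{y-k}.
\end{equation}
We call a Schwartz function $b$ \emph{admissible} if $b(-k)=\overline{b(k)}$ and
$1+b^2=e^{2\pi\nu}$ with $\nu$ Schwartz. For such $b$ we define $a_1,a_2$ by
\eqref{aj}.

Let $\theta=kx+4k^3t$. The Jost solutions give a matrix $M$, analytic off $\R$ and
tending to $I$, with the jump
$e^{-i\theta\sigma_3}\mat{1-r_1r_2}{-r_2}{r_1}1e^{i\theta\sigma_3}$. Put
$m=Ma_1^{\sigma_3/2}$ in $\C_+$ and $m=Ma_2^{-\sigma_3/2}$ in $\C_-$. Then
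$\Phi=me^{-i\theta\sigma_3}$ solves
\begin{equation}\label{rhp}
\begin{cases}
\Phi\text{ is analytic in }\C\setminus\R,\\
\Phi_+=\Phi_-G\text{ on }\R,\\
\Phi e^{i\theta\sigma_3}\to I\text{ as }k\to\infty,
\end{cases}
\qquad G=e^{-\pi\nu}I+sJ,
\end{equation}
where $s=be^{-\pi\nu}$ and $J=\mat0{-1}10$. The potential is recovered by
\begin{equation}\label{rec}
q=2i\lim_{k\to i\infty}km_{12},\qquad r=-2i\lim_{k\to i\infty}km_{21}.
\end{equation}
Since $\det G=1$, a solution of \eqref{rhp} has determinant $1$ and is unique. The
problem is invariant under the two symmetries
\begin{equation}\label{sym}
\Phi(k)=\overline{\Phi(-\bar k)},\qquad \Phi(-x,-t,k)=J\Phi(x,t,k)J^{-1}.
\end{equation}

By a \emph{parametrix} we mean an invertible matrix function $P$, locally Lipschitz
in each closed half-plane, with $P_+=P_-G$. Its \emph{defect} is
$W=W[P]=(\db P)P^{-1}$. Define
\begin{equation}\label{K}
(\mathcal Kf)(k)=\frac1\pi\int_\C\frac{f(k')W(k')}{k'-k}\,dA(k').
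\end{equation}
If $E=I+\mathcal KE$, then $\db E=-EW$. So $EP$ is analytic off $\R$ and has the jump
$G$.

\begin{lemma}\label{dbar}
If $|W|\le\epsilon(1+|k|)^{-3}$ and $\epsilon$ is below an absolute constant, then
$E=I+\mathcal KE$ has a continuous solution with $|E-I|\le C\epsilon(1+|k|)^{-1}$.
\end{lemma}

\begin{proof}
We have $\int(1+|k'|)^{-3}|k'-k|^{-1}dA(k')\le C(1+|k|)^{-1}$. Hence the Neumann
series converges uniformly and satisfies the bound.
\end{proof}

Parametrices are glued as follows. If $P_1,P_2$ are parametrices on an annulus,
then $F=P_2P_1^{-1}$ has no jump and $\db F=W[P_2]F-FW[P_1]$. If $|F-I|\le\frac12$
and $\chi_1$ is a cutoff, then $(I+\chi_1(F-I))P_1$ is a parametrix with defect
\begin{equation}\label{glue}
O\bigl(|\nabla\chi_1||F-I|+|W[P_1]|+|W[P_2]|\bigr).
\end{equation}

In formulas for functions on $\C\setminus\R$, the signs $\pm$ refer to $\C_\pm$.
We fix a smooth $\chi_0:[0,\infty]\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$
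on $[1,\infty]$. For a large integer $n$, a smooth function $f$ on $\R$ is extended by
\begin{equation}\label{ext}
\tilde f(u+iv)=\sum_{j=0}^n\frac{f^{(j)}(u)}{j!}(iv)^j,\qquad\text{so that}\quad
\db\tilde f=\frac{f^{(n+1)}(u)}{2\,n!}(iv)^n .
\end{equation}

\section{Reduction to a rational model RH problem}\label{s3}

Let $b$ be admissible and put
\[
\mathcal Z=\{k>0: b(k)=0,\ \nu(k)\ne0\}=\{k>0: i\nu(k)\in\mathbb Z\setminus\{0\}\}.
\]
Let $k_0>0$ lie in a compact set $K\subset[0,\infty)\setminus\mathcal Z$. We replace
$k$ by $k_0k$, and keep the names $b,\nu,a_j$ for the rescaled functions. The
stationary points become $\pm1$, and $\theta=\frac\tau3(k^3-3k)$. The derivatives of
$b$ and $\nu$, and the functions $\log a_j$, are bounded uniformly in $k_0$. All
estimates below are therefore uniform in $k_0\in K$. We put
\[
\rho=\tau^{-1/4},\qquad L=\log\tau,\qquad \kappa=\tau^{\im\nu(1)/2}.
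\]
Objects defined near $1$ are transferred to $-1$ by the first symmetry in
\eqref{sym}. Conjugation by $\kappa^{\sigma_3}$ respects this symmetry because
$\kappa$ is real.

\medskip\noindent{\bf Step 1.}
We construct the outer parametrix. Write $k=u+iv$ and $\varsigma=\sgn\theta'(u)$. Put
\[
T(f)=\begin{pmatrix}1&0\\ \varsigma f&1\end{pmatrix}\ \text{ if }\varsigma v>0,\qquad
T(f)=\begin{pmatrix}1&\varsigma f\\0&1\end{pmatrix}\ \text{ if }\varsigma v<0 .
\]
For either sign $\varsigma$, multiplication shows that
\begin{equation}\label{fact}
G=T_-(b)^{-1}e^{\varsigma\pi\nu\sigma_3}T_+(b).
\end{equation}
Define
\begin{equation}\label{outer}
P^\infty=e^{-(H+i\theta)\sigma_3}T(\chi\tilde b),\quad
H=\frac i2\int_\R\frac{\varsigma(y)\nu(y)}{y-k}dy,\quad
\chi=\chi_0\Bigl(\frac{|v|}{||u|-1|}\Bigr).
\end{equation}
Since $H_+-H_-=-\varsigma\pi\nu$, this is a parametrix away from $\pm1$. Also
$P^\infty e^{i\theta\sigma_3}\to I$ at infinity. In $\C_+$ we have
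\begin{equation}\label{H}
H=-\tfrac12\log a_1-i\int_{-1}^1\frac{\nu(y)\,dy}{y-k},
\end{equation}
and in $\C_-$ the first term is $\frac12\log a_2$. Hence $H+i\nu(1)\log(k-1)$ is
bounded near $1$, and $|H|\le CL$ outside the two discs $|k\mp1|<\rho$.

The defect of $P^\infty$ has one nonzero entry, of modulus at most
$|\db(\chi\tilde b)|e^{2|H|-2|\im\theta|}$. On the support of $\chi$ outside the two
discs,
\[
|\im\theta|=\tfrac\tau3|v||3u^2-v^2-3|\ge\tfrac23\tau|v||u^2-1|
\ge c\tau\rho|v|(1+|k|)^2 .
\]
Where $\nabla\chi\ne0$ we also have $|v|\ge\rho/4$, so that term is exponentially
small. Using $|\db\tilde b|\le C|v|^n$ for the other term, we obtain
\begin{equation}\label{Wout}
W[\kappa^{-\sigma_3}P^\infty]=O\bigl(\tau^{C_1-3n/4}(1+|k|)^{-3}\bigr),
\qquad |k\mp1|\ge\rho,
\end{equation}
with $C_1$ independent of $n$.

\medskip\noindent{\bf Step 2.}
We construct the local parametrix. Near $1$ put
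\[
z=2(k-1)\sqrt{\tau(k+2)/3},\qquad \tilde\nu=\tfrac1{2\pi}\log(1+\tilde b^2),
\]
with the branch that equals $\nu$ on $\R$. Then $\theta=\theta(1)+z^2/4$. Define
\[
h=-H-i\tilde\nu\log\frac z{\sqrt\tau}\mp\frac{\pi\tilde\nu}2,\qquad
A=\kappa^{-1}\tau^{-i\tilde\nu/2}e^{h-i\theta(1)} .
\]
On a fixed small disc, $h$ is bounded. Its jump is $\pi\nu-\pi\nu=0$ to the right
of $1$, and $-\pi\nu+2\pi\nu-\pi\nu=0$ to the left. Moreover
$\db h=-(i\log(z/\sqrt\tau)\pm\frac\pi2)\db\tilde\nu$ is of class $C^{n-1}$, and it
vanishes on $\R$ with its derivatives of order less than $n$.

By interior regularity for $\db$, the function $h$ is uniformly $C^{n-1}$ near $1$.
For $n\ge10$, the Taylor polynomials of degree $7$ of $h,\tilde b,\tilde\nu$ at $1$
contain only powers of $k-1$. The derivatives of $A^{\pm1}$ of order $j\le8$ are
$O(L^j)$ for $|k-1|\le1/L$.

Let $\Psi$ and $Y$ be as in Lemma \ref{pc}. Since $K\cap\mathcal Z=\emptyset$ and
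$\nu(0)$ is real, $(\tilde b,\tilde\nu)$ stays in a compact subset of the surface
$\mathcal R$ of that lemma. Put
\[
P^{\rm loc}=A^{\sigma_3}\Psi(z;\tilde b(k),\tilde\nu(k)),\qquad |k-1|\le2\rho .
\]
The jump relation for $\Psi$ holds for each value of the parameters, so
$P^{\rm loc}$ is a parametrix. By Lemma \ref{pc} and Cauchy's estimate in $b$, the
matrix $(\partial_b\Psi)\Psi^{-1}$ grows at most polynomially in $z$. Hence
$W[P^{\rm loc}]=O(\tau^{C_1-n/4})$, after enlarging $C_1$ independently of $n$. We
fix $n$ with $C_1-n/4\le-2$. By \eqref{Y},
\[
F:=P^{\rm loc}(\kappa^{-\sigma_3}P^\infty)^{-1}
=A^{\sigma_3}Y(z;\tilde b,\tilde\nu)A^{-\sigma_3}.
\]

\medskip\noindent{\bf Step 3.}
We replace $F$ by a rational function. For $1\le j\le7$ write
\[
A^{\sigma_3}Y_j(\tilde b,\tilde\nu)A^{-\sigma_3}z^{-j}=f_j(k)\bigl(\sqrt\tau(k-1)\bigr)^{-j}.
\]
Let $F_j$ be this expression with $f_j$ replaced by its Taylor polynomial of degree
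$7$ at $1$, and put $F^\sharp=I+F_1+\dots+F_7$. Each $F_j$ is rational. It is
off-diagonal for odd $j$ and diagonal for even $j$. Step 2 and \eqref{Y} give
\begin{equation}\label{Fj}
\begin{aligned}
&|F_j|\le C(\sqrt\tau|k-1|)^{-j}, && |k-1|\le1/L,\\
&F-F^\sharp=O(\tau^{-2}), && \rho\le|k-1|\le2\rho .
\end{aligned}
\end{equation}
The model problem is to find $R^{\rm in}$ analytic inside, and $R^{\rm out}$ analytic
outside, the two circles $|k\mp1|=1/L$, such that
\begin{equation}\label{model}
R^{\rm out}=R^{\rm in}F^\sharp\ \text{ on the circles},\qquad R^{\rm out}(\infty)=I .
\end{equation}

\section{Asymptotics in the similarity sector}\label{s4}

The two lemmas of this section use the rescaled variable. Let $\beta,\gamma$ be given
by \eqref{bg} at $(b(1),\nu(1))$, and put
\[
p_1=-i\beta A(1)^2,\qquad p_2=i\gamma A(1)^{-2},\qquad
\lambda=-\frac{i\nu'(1)L}{2\sqrt\tau}.
\]

\begin{lemma}\label{res}
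For large $\tau$, problem \eqref{model} has a unique solution. The function
$R^{\rm out}$ is rational, with poles only at $\pm1$. Up to errors $O(L\tau^{-3/2})$,
\[
\operatorname*{Res}_{k=1}R^{\rm out}_{12}=\frac{p_1}{2\sqrt\tau}\Bigl(1-\frac{i\lambda^2}2\Bigr),
\qquad
\operatorname*{Res}_{k=1}R^{\rm out}_{21}=\frac{p_2}{2\sqrt\tau}\Bigl(1+\frac{i\lambda^2}2\Bigr).
\]
\end{lemma}

\begin{proof}
The jump is $I+O(L/\sqrt\tau)$, and the Cauchy operators on the circles are uniformly
bounded in $L^2$. So the Neumann series converges. The relation \eqref{model}
continues $R^{\rm out}$ into the punctured discs.

Group the series as $I+\sum_jR_j$, where
\[
R_j^{\rm out}-R_j^{\rm in}=F_j+\sum_{0<l<j}R_l^{\rm in}F_{j-l}
\]
and $F_j=0$ for $j>7$. Then $R_j$ is diagonal for even $j$, and its mean square norm
on the circles is at most $(CL/\sqrt\tau)^j$. The terms with $j\ge5$ contribute
$O(L^4\tau^{-5/2})$ to the residues. The term $j=1$ contributes exactly
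$p_1/(2\sqrt\tau)$ and $p_2/(2\sqrt\tau)$. The term $j=3$ contributes
$O(L^2\tau^{-3/2})$, and it remains to compute it up to $O(L\tau^{-3/2})$.

Replace $z$ by $2\sqrt\tau(k-1)$, freeze $Y_j$ at $k=1$, and replace $A^2$ by
$A(1)^2e^{\lambda z}$. This changes the Taylor coefficients of $f_j$ in the variable
$L(k-1)$ by $O(1/L)$. The Cauchy operator from one circle to the other also has norm
$O(1/L)$. So we may make these replacements and use one circle only.

Put $a=i\nu(1)$, so that $p_1p_2=-ia$. Then \eqref{Yj} gives
\[
(R^{\rm in}_1)_{12}=-p_1\bigl(\lambda+\tfrac12\lambda^2z+\cdots\bigr),\qquad
(R^{\rm in}_2)_{11}\big|_{z=0}=\tfrac i2a\lambda^2 .
\]
The residue in $z$ of $(R_2^{\rm in}F_1+R_1^{\rm in}F_2+F_3)_{12}$ is therefore
\[
ip_1\lambda^2\Bigl[\frac a2+\frac{a(a+1)}4-\frac{(a+1)(a+2)}4\Bigr]=-\frac i2p_1\lambda^2 .
\]
In the same way the $(2,1)$ entry gives
\[
ip_2\lambda^2\Bigl[\frac a2-\frac{a(a-1)}4+\frac{(a-1)(a-2)}4\Bigr]=\frac i2p_2\lambda^2 .
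\qedhere
\]
\end{proof}

\begin{lemma}\label{solv}
For large $\tau$, problem \eqref{rhp} is solvable. For large imaginary $k$,
\[
m=\kappa^{\sigma_3}\bigl(I+O(\tau^{-7/4}/|k|)\bigr)R^{\rm out}\kappa^{-\sigma_3}e^{-H\sigma_3}.
\]
\end{lemma}

\begin{proof}
Let $\chi_1=\chi_0(|k-1|/(2\rho))$, and define the parametrix
\[
P=\begin{cases}
R^{\rm out}\kappa^{-\sigma_3}P^\infty, & |k\mp1|\ge2\rho,\\
R^{\rm in}\bigl(F^\sharp+\chi_1(F-F^\sharp)\bigr)\kappa^{-\sigma_3}P^\infty, & |k-1|\le2\rho .
\end{cases}
\]
It equals $R^{\rm in}P^{\rm loc}$ for $|k-1|\le\rho$. We have $R^{\rm in}=I+o(1)$ for
$|k-1|\le1/(2L)$. By \eqref{Fj} and the maximum principle, $R^{\rm out}=I+o(1)$ for
$|k\mp1|\ge2\rho$.

On the annulus, $(F-F^\sharp)\db\chi_1=O(\tau^{-7/4})$. All other contributions to the
defect are $O(\tau^{-2}(1+|k|)^{-3})$ by Steps 1 and 2. So Lemma \ref{dbar} applies,
and $\Phi=\kappa^{\sigma_3}EP$ solves \eqref{rhp}.
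\end{proof}

We now return to the original spectral variable.

\begin{theorem}\label{asym}
Let $b$ be admissible, and let $K\subset[0,\infty)\setminus\mathcal Z$ be compact. For
$k_0\in K$ and all sufficiently large $\tau$, problem \eqref{rhp} is uniquely solvable.
Uniformly in $k_0\in K$, the functions \eqref{rec} satisfy
\begin{align*}
q(x,t)&=\frac{\re\bigl[\beta\mathcal A\,(1+i\varpi)\bigr]}{\sqrt{3k_0t}}
+O\bigl(k_0\tau^{\im\nu-\frac32}\log\tau\bigr),\\
q(-x,-t)&=\frac{\re\bigl[\gamma\mathcal A^{-1}(1-i\varpi)\bigr]}{\sqrt{3k_0t}}
+O\bigl(k_0\tau^{-\im\nu-\frac32}\log\tau\bigr).
\end{align*}
Here $\nu=\nu(k_0)$, the numbers $\beta,\gamma$ are given by \eqref{bg} with $b=b(k_0)$,
and
\begin{gather*}
\mathcal A=a_1(k_0)(16\tau)^{-i\nu}
\exp\Bigl(16ik_0^3t-\pi\nu+2i\int_{-k_0}^{k_0}\frac{\nu(y)-\nu(k_0)}{y-k_0}\,dy\Bigr),\\
\varpi=\frac{k_0^2\,\nu'(k_0)^2\log^2\tau}{8\tau}.
\end{gather*}
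In particular, these formulas hold for every global Schwartz solution of \eqref{eq}
whose initial data satisfy {\rm(A)}.
\end{theorem}

\begin{proof}
By symmetry, the residue of $R^{\rm out}$ at $-1$ is minus the complex conjugate of the
residue at $1$. Lemma \ref{solv} and \eqref{rec} give, after undoing the scaling,
\begin{align*}
q&=-4k_0\kappa^2\bigl(\im\operatorname{Res}_1R^{\rm out}_{12}+O(\tau^{-7/4})\bigr),\\
r&=4k_0\kappa^{-2}\bigl(\im\operatorname{Res}_1R^{\rm out}_{21}+O(\tau^{-7/4})\bigr).
\end{align*}
Letting $k\to1$ from $\C_+$ in \eqref{H} shows that $\kappa^2A(1)^2=\mathcal A$. Also
$2k_0/\sqrt\tau=(3k_0t)^{-1/2}$ and $-\lambda^2/2=\varpi$. Now apply Lemma \ref{res}.
\end{proof}

\begin{remark}
If \eqref{wind} holds on a bounded interval $[0,k_1]$, we may take $K=[0,k_1]$. So the
theorem contains that of \cite{HFX}, with the same leading term. If
$\beta\nu'(k_0)\ne0$, the error $O(k_0\tau^{\im\nu-3/2}\log^2\tau)$ for the leading term
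alone is optimal. The set $\mathcal Z$ cannot be included: $\beta$ has a pole where
$-i\nu$ is a positive integer, and $\gamma$ has one where $i\nu$ is a positive integer.
\end{remark}

\section{Global solutions with polynomial growth}\label{s5}

\begin{lemma}\label{glob}
Let $b$ be admissible and supported in $\frac12\le|k|\le2$. Suppose that \eqref{rhp} is
solvable for all $x\in\R$ and $t\ge0$. Then \eqref{rec} defines a real solution
$q\in C^\infty(\R^2)$ of \eqref{eq}, which is Schwartz in $x$ locally uniformly in $t$.
Its scattering data are $a_1,a_2,b$. For $t\ge0$ and $x\notin[-192t,-\frac34t]$, both $q$
and $r$ are $O((1+|x|+t)^{-n})$ for every $n$.
\end{lemma}

\begin{proof}
By \eqref{sym}, the problem is solvable on $\R^2$, $q$ is real, and $r(x,t)=q(-x,-t)$. A
solution gives a canonical factorization of the jump matrix of $m$, so the associated
singular integral operator on $L^2(\R)$ is invertible. This operator depends smoothly on
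$(x,t)$, hence so does $m$. As $G$ is independent of $(x,t)$, Liouville's theorem shows
that $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are polynomials in $k$. They form the Lax
pair of \eqref{eq}; this is the standard dressing argument \cite{Zh}.

Let $t\ge0$ and $x\notin[-192t,-\frac34t]$. For $\frac12\le|u|\le2$ and
$|v|\le\frac1{10}$, the quantity
\begin{equation}\label{imth}
v^{-1}\im\theta=x+4t(3u^2-v^2)
\end{equation}
has a fixed sign $\varsigma$ and modulus at least $c(|x|+t)$. Use \eqref{outer} with this
constant $\varsigma$ and with $\chi=\chi_0(10|v|)$. The defect has compact support and is
$O((|x|+t)^{-n})$. By Lemma \ref{dbar},
\[
m=\bigl(I+O((|x|+t)^{-n})\bigr)e^{-H\sigma_3},\qquad |k|\ge3 .
\]
So the coefficients of $m=\sum m_jk^{-j}$ are bounded, and their off-diagonal parts decay
rapidly. The relation $\partial_xm_j=-i[\sigma_3,m_{j+1}]+Um_j$ gives the same decay for
all $x$-derivatives.

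Finally, as $x\to+\infty$ we have $m\to a_1^{\sigma_3/2}$ in $\C_+$ and
$m\to a_2^{-\sigma_3/2}$ in $\C_-$. The limits as $x\to-\infty$ are the inverses. This
identifies the columns of $m$ with multiples of the Jost solutions, and hence identifies
the scattering data.
\end{proof}

We now choose $b$. Fix $\mu_\pm\ge0$. There are three parameters, chosen in this order: a
small absolute constant $\varepsilon$, a large number $N$, and a small number $\eta$.
Constants written $C_N$ or $O_N$ may depend on everything chosen before $\eta$, but not on
$\eta$, $x$ or $t$.

Let $f:\R\to[-\mu_-,\mu_+]$ be smooth with compact support in $(0,\infty)$. We require
$|f'|\le1$, and that $f$ take each of the values $\mu_+$ and $-\mu_-$ on an interval. Put
\begin{equation}\label{g0}
g_0(k)=f\Bigl(\varepsilon\log\frac1{|k|}\Bigr),\quad k\in\C,
\qquad\text{so that}\quad|\nabla g_0|\le\frac\varepsilon{|k|}.
\end{equation}
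Let $b_0$ be smooth, even and supported in $\frac12\le|k|\le2$. We require
$0\le b_0\le(e^{2\pi N}-1)^{1/2}$, with the upper bound attained on $[\frac34,\frac54]$. On
the disc $\mathcal D=\{|k-1|\le\eta\}$ put
\begin{equation}\label{b}
\nu=N+ig_0\Bigl(\frac{k-1}\eta\Bigr),\qquad s=(1-e^{-2\pi\nu})^{1/2},\qquad b=e^{\pi\nu}s,
\end{equation}
with the root close to $1$. Let $b=b_0$ on $[0,\infty)\setminus\mathcal D$, and extend by
$b(-k)=\overline{b(k)}$. Then $b$ is admissible and $\mathcal Z=\emptyset$.

When $x<0<t$ and $|k_0-1|\le\frac1{20}$, we use the conformal variable
\[
w=\frac{k-k_0}\ell\sqrt{\frac{k+2k_0}3},\qquad \ell=\sqrt{\frac N{12t}},
\qquad\text{for which}\quad\theta=\theta(k_0)+Nw^2 .
\]
We call $(x,t)$ \emph{resonant} if $x<0<t$ and $\max(|k_0-1|,\ell)\le100\eta$.

\begin{lemma}\label{reso}
Fix $\varepsilon$. If $N$ is large and $\eta$ is small in terms of $N$, then \eqref{rhp} is
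solvable at all resonant points.
\end{lemma}

\begin{proof}
For real $w$ let $g(w)=g_0((k(w)-1)/\eta)$, extended by zero. It is supported in
$[-\varrho,\varrho]$, where $\varrho=200\eta/\ell\ge2$. Also $|g^{(j)}|\le c_j\varrho^{-j}$,
with $c_j$ depending only on $g_0$. We fix $N$ so large that Lemma \ref{airy} applies to
all such $g$, and take $Z,\Omega,\psi$ from that lemma. The number
$\kappa=e^{\psi(\infty)}$ is positive, and $\kappa^{\pm1}\le\varrho^C\le t^C$.

Let $P^\infty$ and $H$ be given by \eqref{outer} for the function $b_0$, written in the
unscaled variable. Outside the discs $|k\mp k_0|<\frac1{20}$ we have $b=b_0$. There
$\kappa^{-\sigma_3}P^\infty$ is a parametrix, and as in \eqref{Wout} its defect is
$O_N(t^{-1}(1+|k|)^{-3})$. For $|k-k_0|\le\frac1{10}$ we use $A^{\sigma_3}Z(w)$, where
\[
\log A=-H-i\theta(k_0)-iN\bigl(\tfrac12+\log2w\bigr)\mp\tfrac12\pi N .
\]
As in Step 2, $A$ has no jump. Since $N$ is real, $|A^{\pm1}|\le C_N$. So $A$ is analytic,
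and this local parametrix has zero defect.

On the annulus $\frac1{20}\le|k-k_0|\le\frac1{10}$ we have $\varrho/|w|=O(\eta)$. Hence
\[
\Omega=iN\bigl(w^2-\tfrac12-\log2w\bigr)\mp\tfrac12\pi N+\psi(\infty)+O_N(\eta).
\]
The triangular factors in \eqref{outer} and \eqref{Za} differ only where
$|\im\theta|\ge ct$. Since $t\ge c\eta^{-2}$, it follows that
\[
A^{\sigma_3}Z\,(\kappa^{-\sigma_3}P^\infty)^{-1}=I+O_N(\eta).
\]
Glue by \eqref{glue}, and symmetrically near $-k_0$. For small $\eta$, Lemma \ref{dbar}
applies to the resulting $P$, and $\kappa^{\sigma_3}EP$ solves \eqref{rhp}.
\end{proof}

\begin{lemma}\label{nonreso}
There is an absolute constant $\varepsilon>0$ with the following property. If $N$ is large
and $\eta$ is small in terms of $N$, then \eqref{rhp} is solvable at all nonresonant points
with $t\ge0$.
\end{lemma}

\begin{proof}
\emph{The background solution.} For the real function $b_0$, the jump matrix $V$ of $m$
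satisfies $V+V^*\ge2e^{-\pi N}I$. Let $\Pi_-$ be the orthogonal projection onto the Hardy
space of $\C_-$. The RH problem is equivalent to
\[
\Pi_-\bigl((m_--I)V\bigr)=-\Pi_-(V-I).
\]
This equation is coercive. So it has a solution $m^0=\Phi^0e^{i\theta\sigma_3}$ for every
$(x,t)$, and $m^0-I$ has Hardy norm at most $C_N$ in each half-plane.

We assume $\theta'(1)\ge0$ and take $\varsigma=1$ in $T$. Put
\[
S(\nu)=e^{\pm\pi\nu\sigma_3/2}T(b)=T(s)e^{\pm\pi\nu\sigma_3/2},
\]
where $s$ and $b$ depend on $\nu$ as in \eqref{b}. By \eqref{fact}, $G=S_-^{-1}S_+$. If
$\theta'(1)<0$, the same proof works with $S_\pm$ replaced by $\sigma_3S_\mp\sigma_3$ and
$Z(w)$ by $\sigma_3Z(-w)\sigma_3$.

\emph{Local form of the background.} We claim that for $|k-1|<\frac1{100}$ there is a
sectionally analytic $Z$ with $\det Z=1$ and the same jump as $\Phi^0$, such that
$|Ze^{i\theta\sigma_3}|\le C_N$. In addition, on $\mathcal D$,
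\begin{equation}\label{loc}
Ze^{\Omega\sigma_3}=\mathsf C\,d^{\sigma_3/4}\,O(1),\qquad |e^{\pm2\Omega}|\le e^{\pi N},
\end{equation}
with an absolute constant. Here $\mathsf C$ is the unitary matrix in \eqref{Q}, and the
scalar functions $\Omega$ and $d$ depend on the case.

Case 1: $x<0<t$ and $|k_0-1|\le\frac1{20}$. Take $Z(w)$, $\Omega$ and $d$ from Lemma
\ref{airy} with $g=0$. The bound $C_N$ follows from \eqref{Za}, because $\im(\phi-w^2)$ is
bounded. Let $w_1=w(1)\ge0$. Since the point is not resonant and
$|\ell w'-1|\le\frac1{10}$,
\begin{equation}\label{w1}
|w-w_1|\le\tfrac1{50}\max(1,w_1)\quad\text{on }\mathcal D .
\end{equation}
So each point of $\mathcal D$ has $\re w\ge0$ or $|w|\le\frac1{25}$. Now
$\im\phi_+\ge-\frac\pi2$ on $[0,\infty)$, and $\re\phi'\ge0$ in the first quadrant. Also
$|\phi'|\le3$ for $|w|\le\frac1{25}$. Together with $\phi(\bar w)=\overline{\phi(w)}$, this
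gives $\pm\im\phi\ge-\pi$ on $\mathcal D$. Thus \eqref{loc} follows from \eqref{Zb}.

Case 2: all other points. By \eqref{imth}, $\pm\im\theta\ge0$ for $|k-1|<\frac1{100}$. Take
$Z=e^{-i\theta\sigma_3}S(N)$, $\Omega=i\theta\mp\frac12\pi N$ and $d=1$.

In both cases $X=\Phi^0Z^{-1}$ is analytic for $|k-1|<\frac1{100}$. It has determinant $1$,
and its $L^2$ norm on that disc is at most $C_N$. So $X$, $X^{-1}$ and $X'$ are $O_N(1)$ on
$\mathcal D$. The same holds for $d$ and $d^{-1}$. Put $\Lambda=X\mathsf Cd^{\sigma_3/4}$.
For small $\eta$ we obtain
\begin{equation}\label{Lam}
|\Lambda(k')^{-1}\Lambda(k)|\le2\max\Bigl(\frac{d(k)}{d(k')},\frac{d(k')}{d(k)}\Bigr)^{1/4},
\qquad k,k'\in\mathcal D .
\end{equation}

\emph{The parametrix.} On $\mathcal D$, with $\nu$ from \eqref{b}, let
\[
\Theta=S(N)^{-1}S(\nu)=e^{\mp\pi N\sigma_3/2}\,T\bigl(s(\nu)-s(N)\bigr)\,e^{\pm\pi\nu\sigma_3/2}.
\]
Then $\Theta=I$ near $\partial\mathcal D$. Put $P=\Phi^0\Theta$ on $\mathcal D$, define $P$
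by symmetry on $-\mathcal D$, and put $P=\Phi^0$ elsewhere. This is a parametrix for $b$.
Both $s(\nu)-s(N)$ and $ds/d\nu$ are $O(e^{-2\pi N})$. Therefore
\[
(\db\Theta)\Theta^{-1}=\db\nu\,\bigl(\pm\tfrac\pi2\sigma_3+O(e^{-\pi N})\,\mathsf n\bigr),
\qquad \mathsf n=T(1)-I,
\]
where the $O$-term is scalar. Since
$e^{-\Omega\sigma_3}\mathsf ne^{\Omega\sigma_3}=e^{\pm2\Omega}\mathsf n$, the bounds
\eqref{loc} and \eqref{g0} give
\begin{equation}\label{WL}
|\Lambda^{-1}W\Lambda|\le\frac{C\varepsilon}{|k-1|}\quad\text{on }\mathcal D,
\qquad C\text{ absolute}.
\end{equation}

\emph{The integral equation.} Consider \eqref{K} on functions on
$\mathcal D\cup(-\mathcal D)$. The norm of $E$ is the supremum of
$|k-1|^{1/4}d^{1/4}|E\Lambda|$ on $\mathcal D$ and of the reflected expression on
$-\mathcal D$. The part of $\mathcal K$ acting from one disc to the other has norm
$O_N(\eta)$. By \eqref{Lam} and \eqref{WL}, the part acting within $\mathcal D$ has norm at
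most
\begin{equation}\label{schur}
C\varepsilon\sup_{k\in\mathcal D}|k-1|^{1/4}
\int_{\mathcal D}\frac{1+(d(k)/d(k'))^{1/2}}{|k'-1|^{5/4}\,|k'-k|}\,dA(k').
\end{equation}
The term $1$ in the numerator contributes at most $C\varepsilon$, by scaling. This settles
Case 2.

In Case 1, \eqref{w1} gives $d(k)/d(k')\le C(1+|w(k)-w(k')|/|w(k')-1|)$. The map $\ell w$ is
uniformly bi-Lipschitz. Substitute $y=(w(k')-w_1)/(w(k)-w_1)$. It remains to bound
\[
\int_\C|y|^{-5/4}|y-1|^{-1/2}|y-y_*|^{-1/2}\,dA(y)
\]
uniformly in $y_*\in\C$. The product of the first two factors lies in
$L^{3/2}\cap L^{5/4}$. The third lies in $L^3+L^5$, with a norm independent of $y_*$. So
H\"older's inequality gives the bound.

Thus $\|\mathcal K\|\le C_*\varepsilon+C_N\eta$ with $C_*$ absolute. Choose
$\varepsilon=1/(2C_*)$. For small $\eta$ the equation $E=I+\mathcal KE$ has a solution,
which lies in $L^4$ of the two discs. Since $W$ is bounded, $E$ extends continuously to $\C$
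and tends to $I$ at infinity. Then $EP$ solves \eqref{rhp}.
\end{proof}

\begin{theorem}\label{growth}
For any $\mu_+,\mu_-\ge0$ there is a real Schwartz function $q_0$ satisfying {\rm(A)} with
the following properties. Problem \eqref{eq} has a solution $q\in C^\infty(\R^2)$, Schwartz
in $x$ locally uniformly in $t$. For $1\le p\le\infty$ there are $c,C>0$ such that
\[
c|t|^{\mu_\pm-\frac12+\frac1p}\le\|q(\cdot,t)\|_{L^p}\le C|t|^{\mu_\pm-\frac12+\frac1p}
\qquad\text{as }t\to\pm\infty .
\]
For any given $j\ge0$, the norm $\|q_0\|_{H^j}$ can be taken arbitrarily small.
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{nonreso}. Then choose $N$ and $\eta$ so that Lemmas
\ref{reso} and \ref{nonreso} both apply. Lemma \ref{glob} gives the global solution, and (A)
holds by \eqref{aj}.

Theorem \ref{asym} applies with $K=[\frac14,4]$, which corresponds to
$-192t\le x\le-\frac34t$. There $\im\nu\le\mu_+$, so $|q|\le Ct^{\mu_+-1/2}$. Outside this
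interval $q$ decays rapidly by Lemma \ref{glob}. This proves the upper bound as
$t\to+\infty$.

On some interval of values of $k_0$ we have $\nu\equiv N+i\mu_+$, and so $\beta\ne0$. There
\[
q=t^{\mu_+-\frac12}\bigl(B(k_0)\cos(16k_0^3t-N\log t+\vartheta(k_0))+o(1)\bigr),
\]
with $B>0$ and $\vartheta$ smooth. Hence $|q|\ge ct^{\mu_+-1/2}$ on a set of $x$ of measure at
least $ct$. This proves the lower bound. For $t\to-\infty$ use the second formula of Theorem
\ref{asym} in the same way.

Finally, $\delta q(\delta x,\delta^3t)$ is again a solution with all these properties. Its
initial $H^j$ norm is $O(\delta^{1/2})$ as $\delta\to0$.
\end{proof}

\begin{remark}
The last scaling preserves the $L^1$ norm, so there is no conflict with the small-data
theory of \cite{LF}. We do not claim that all data satisfying {\rm(A)} give global
solutions. The discrete spectrum, the rays $k_0\in\mathcal Z$, and the region of bounded
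$\tau$ for general data are not treated here.
\end{remark}

\appendix
\section{}

Let $\mathcal R$ be the surface $\{(b,\nu)\in\C^2:e^{2\pi\nu}=1+b^2\}$ with the points
$b=0$, $\nu\ne0$ removed. It is connected, and $b$ is a local coordinate. The functions
\begin{equation}\label{bg}
\beta=\frac{\sqrt{2\pi}\,e^{i\pi/4}e^{\pi\nu/2}}{b\,\Gamma(-i\nu)},\qquad
\gamma=\frac{\sqrt{2\pi}\,e^{-i\pi/4}e^{\pi\nu/2}}{b\,\Gamma(i\nu)}
\end{equation}
are analytic on $\mathcal R$, with the value $0$ at $(0,0)$, and $\beta\gamma=\nu$. In this
appendix, $\varsigma$ in the definition of $T$ is the sign of the real part of the variable.

\begin{lemma}\label{pc}
There is a matrix $\Psi(z;b,\nu)$, analytic in $z\in\C\setminus\R$ and in
$(b,\nu)\in\mathcal R$, with $\det\Psi=1$ and $\Psi_+=\Psi_-G$. Let $0\le\chi\le1$, with
$\chi=1$ for $|\im z|\le\frac13|\re z|$ and $\chi=0$ for $|\im z|\ge3|\re z|$. Then
\begin{equation}\label{Y}
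\Psi=Yz^{i\nu\sigma_3}e^{(\pm\pi\nu/2-iz^2/4)\sigma_3}T(\chi b),\qquad
Y\sim I+\sum_{j\ge1}Y_jz^{-j}
\end{equation}
as $z\to\infty$, uniformly in $\arg z$ and locally uniformly on $\mathcal R$. The matrix
$Y_j$ is off-diagonal for odd $j$ and diagonal for even $j$. With $a=i\nu$,
\begin{equation}\label{Yj}
Y=\begin{pmatrix}
1+\frac{ia(a-1)}{2z^2}&-\frac{i\beta}z\bigl(1-\frac{i(a+1)(a+2)}{2z^2}\bigr)\\[3pt]
\frac{i\gamma}z\bigl(1+\frac{i(a-1)(a-2)}{2z^2}\bigr)&1-\frac{ia(a+1)}{2z^2}
\end{pmatrix}+O(z^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_p$ be the parabolic cylinder function and
$f(p,\omega)=e^{-ip\omega}D_p(e^{i\omega}z)$. Put
\[
\Psi=\begin{pmatrix}f(a,\omega_1)&-i\beta f(-a-1,\omega_2)\\
i\gamma f(a-1,\omega_1)&f(-a,\omega_2)\end{pmatrix}e^{\pm\pi\nu\sigma_3/2},
\]
where $(\omega_1,\omega_2)=(-\frac{3\pi}4,-\frac\pi4)$ in $\C_+$ and
$(\frac\pi4,\frac{3\pi}4)$ in $\C_-$. For $b,\nu>0$, the first factor is the classical model
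of \cite{DZ}, whose jump is $\mat{1-s^2}{-s}s1$. This gives $\Psi_+=\Psi_-G$. The identity
extends to $\mathcal R$ by analytic continuation.

By \eqref{fact}, the matrices $\Psi T(b)^{-1}$ on the two sides of a real half-axis continue
each other analytically, up to a constant diagonal factor. Consider the columns of
$\Psi T(b)^{-1}$ for $|\im z|\le3|\re z|$, and those of $\Psi$ for
$|\im z|\ge\frac13|\re z|$. It follows that each of them is expressed by functions $D_p(y)$
with $|\arg y|\le\frac{3\pi}4-c$. In that sector
\[
D_p(y)\sim y^pe^{-y^2/4}\bigl(1-\tfrac12p(p-1)y^{-2}+\cdots\bigr)
\]
in even powers of $y$, locally uniformly in $p\in\C$ \cite[\S12.9]{DLMF}. In the overlap of
the sectors, the choice of $\chi$ changes $Y$ by an exponentially small amount. This proves
\eqref{Y} and \eqref{Yj}. Liouville's theorem gives $\det\Psi=1$.
\end{proof}

The second model has large $\re\nu$ and variable $\im\nu$. Let $\xi(w)=\sqrt{w^2-1}\sim w$ be
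analytic off $[-1,1]$, and put $\phi=w\xi-\log(w+\xi)$, so that $\phi'=2\xi$. Let
\begin{equation}\label{Q}
Q=\mathsf C\Bigl(\frac{w-1}{w+1}\Bigr)^{\sigma_3/4}\mathsf C^{-1},\qquad
\mathsf C=\frac1{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix}.
\end{equation}
Let $g$ be real, smooth and supported in $[-\varrho,\varrho]$, with $\varrho\ge2$ and
$|g^{(j)}|\le c_j\varrho^{-j}$ for all $j\ge0$. Put
\[
\psi(w)=-\frac{\xi(w)}2\int_{|y|>1}\frac{g(y)\,dy}{|\xi(y)|(y-w)},\qquad
\Omega=iN\phi\mp\frac{\pi N}2+\psi .
\]
With $\tilde g$ from \eqref{ext}, let $\nu=N+i\tilde g$, $s=(1-e^{-2\pi\nu})^{1/2}$ and
$b=e^{\pi\nu}s$. Write $w=u+iv$. Let $\chi=\chi_0(|v|/(|u|-1))$ for $|u|>1$, and $\chi=0$
otherwise.

\begin{lemma}\label{airy}
There are $n$ and $N_0$, depending only on $(c_j)$, such that for $N\ge N_0$ there is a
matrix $Z$, analytic off $\R$, with $\det Z=1$, $Z_+=Z_-G$ and
\begin{equation}\label{Za}
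Z=(I+O(1/w))\,e^{-\Omega\sigma_3}T(\chi b),\qquad |w|\ge2 .
\end{equation}
The implied constant depends only on $(c_j)$. If $g=0$, then for $\re w\ge-\frac12$,
\begin{equation}\label{Zb}
Ze^{\Omega\sigma_3}=\mathsf C\,d^{\sigma_3/4}\,O(1),\qquad d=\frac{|w-1|+N^{-2/3}}{|w+1|},
\end{equation}
with an absolute constant.
\end{lemma}

\begin{proof}
Fix a small absolute $\delta$ such that $|\phi|\le1$ and $\phi^{2/3}$ is conformal for
$|w-1|\le3\delta$. We have
\[
|\psi|\le C_2\log(2+|w|),
\]
with $C_2$ depending only on $c_0$ and $c_1$. Near $\pm1$ this is the usual endpoint bound for
Cauchy integrals. For large $w$, split the integral at $|y|=|w|/2$ and $|y|=2|w|$, and use
$|g'(y)|\le c_1/|y|$. On the support of $\chi$ and near $\pm1$, the function $\tilde g$ is
uniformly bounded and $|\db\tilde g|\le C|v|^n$.

We use one more device. Suppose that a function $P$ has a small jump error
$e=P_-GP_+^{-1}-I$ on an interval. Multiplying $P$ on the left, in $\C_+$, by
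$I+\chi_0(2v/\delta)e(u)$ makes the jump exact. A bounded defect changes by $O(|e|+|e'|)$.

\emph{Away from $\pm1$.} For $|w\mp1|\ge\delta$ take $Z^\infty=Qe^{-\Omega\sigma_3}T(\chi b)$.
For real $|w|>1$ we have $\Omega_+-\Omega_-=-\varsigma\pi\nu$, so the jump is $G$ by
\eqref{fact}. On $(-1,1)$ we have $Q_+=Q_-J$ and
\[
\Omega_+=-\Omega_-=-2N\int_0^w\sqrt{1-y^2}\,dy+O(1).
\]
So the jump there is $J$. Now $G-J=e^{-\pi\nu}I+(s-1)J$ and $4\int_0^1\sqrt{1-y^2}\,dy=\pi$.
Hence the jump error and its derivative are $O(e^{-cN})$ for $|u|\le1-\delta/2$. We remove
this error as described.

On the support of $\chi$, outside the two discs, $|\im\phi|\ge c|v||w|$. Also
$|\nabla\chi|\le C|v|^n$ there. So the defect on this set is at most
\[
C|w|^{2C_2}|v|^ne^{-cN|v||w|}\le CN^{-n}|w|^{2C_2-n}.
\]
We fix $n\ge2C_2+3$.

\emph{Near $1$.} Let $\zeta=(\frac32N\phi)^{2/3}$ and
\[
y=\sqrt{2\pi}\,e^{i\pi/4}\operatorname{Ai}(-\zeta),\qquad
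\hat y=\sqrt{2\pi}\,e^{-i\pi/12}\operatorname{Ai}(e^{-i\pi/3}\zeta).
\]
Put $(y_1,y_2)=(y,\hat y)$ in $\C_+$ and $(y_1,y_2)=(y-\hat y,y)$ in $\C_-$. With primes
denoting $d/d\zeta$, the matrix
\[
Z^{\rm Ai}=\mathsf C\Bigl(\frac{w-1}{(w+1)\zeta}\Bigr)^{\sigma_3/4}
\begin{pmatrix}y_1'&y_2'\\y_1&y_2\end{pmatrix}
\]
has the jump $\mat0{-1}11$. The connection formula and the asymptotics of the Airy function
\cite[\S\S9.2, 9.7]{DLMF} give, for $|w-1|\le2\delta$,
\begin{equation}\label{ZAi}
\begin{aligned}
&Z^{\rm Ai}=Q\bigl(I+O(\zeta^{-3/2})\bigr)e^{-iN\phi\sigma_3}T(\chi)\qquad(|\zeta|\ge1),\\
&Z^{\rm Ai}e^{iN\phi\sigma_3}=\mathsf Cd^{\sigma_3/4}O(1).
\end{aligned}
\end{equation}

Let $\psi^\flat=\psi\pm\frac12i\pi\tilde g$. Near $1$, the quotient $\psi^\flat/\xi$ has no
jump and is $O(|w-1|^{-1/2})$. Its $\db$-derivative is uniformly $C^1$, so the quotient is
uniformly Lipschitz. Since $\xi Q\sigma_3Q^{-1}$ is a polynomial, the matrix
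\[
B=Qe^{-\psi^\flat\sigma_3}Q^{-1}=\cosh\psi^\flat\,I-\sinh\psi^\flat\,Q\sigma_3Q^{-1}
\]
also has no jump and is uniformly bounded and Lipschitz. We take
\[
Z^{\rm loc}=BZ^{\rm Ai}e^{\pm\pi\nu\sigma_3/2},\qquad\text{while}\qquad
Z^\infty=BQe^{-iN\phi\sigma_3}T(\chi s)e^{\pm\pi\nu\sigma_3/2}.
\]
By \eqref{ZAi}, $Z^{\rm loc}(Z^\infty)^{-1}=I+O(1/N)$ for $\delta\le|w-1|\le2\delta$. Next,
\[
e^{-\pi\nu\sigma_3/2}Ge^{-\pi\nu\sigma_3/2}-\begin{pmatrix}0&-1\\1&1\end{pmatrix}
=\begin{pmatrix}e^{-2\pi\nu}&1-s\\s-1&0\end{pmatrix}=O(e^{-2\pi N}).
\]
As $|\phi|\le1$, the jump error of $Z^{\rm loc}$ and its derivative are $O(e^{-cN})$. We
remove this error too. Up to $O(e^{-cN})$, the defect is
\[
\pm\tfrac\pi2\,\db\nu\;B\bigl[Z^{\rm Ai}\sigma_3(Z^{\rm Ai})^{-1}-Q\sigma_3Q^{-1}\bigr]B^{-1}.
\]
By \eqref{ZAi}, the bracket is $O(|w-1|^{-1/2})$. For each $v_0>0$ it tends to zero uniformly
on $|v|\ge v_0$ as $N\to\infty$. Since $|\db\nu|\le C|v|^n$, the defect tends to zero
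uniformly in $w$ and $g$.

\emph{Conclusion.} The jump condition and the formula for $Z^\infty$ are invariant under
$g(w)\mapsto g(-w)$, $Z(w)\mapsto\sigma_3Z(-w)\sigma_3$. This gives the parametrix near $-1$.
After gluing by \eqref{glue}, the defect is $o(1)(1+|w|)^{-3}$ as $N\to\infty$, uniformly in
$g$. Lemma \ref{dbar} gives $Z$ and \eqref{Za}, and Liouville's theorem gives $\det Z=1$.

If $g=0$, then $\db\nu=0$, so the defect is $O(N^{-1}(1+|w|)^{-3})$ and $E=I+O(1/N)$. For
$\re w\ge-\frac12$ we have $cN^{-2/3}\le d\le C$. A factor $I+O(1/N)$ therefore stays bounded
under conjugation by $\mathsf Cd^{\sigma_3/4}$. So \eqref{Zb} follows from \eqref{ZAi} near
$1$, and from the form of $Z^\infty$ elsewhere.
\end{proof}

\end{document}
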